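\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbf{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\overline{\partial}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Sym}{{\textstyle\bigwedge}}
\newcommand{\cone}{\mathrm{Cone}}
\DeclareMathOperator{\im}{im}

\title{A Short Proof of the Minimal Model Theorem\\ for Bigraded Differential Algebras}
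\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that simply-connected cbba's, and $2$-connected maps out of them, have nilpotent minimal models, unique up to an isomorphism which is itself unique up to homotopy. Existence comes from a degree count in an injective envelope, and uniqueness from Nakayama's lemma. We also show that relative uniqueness fails if twisted fibrations are admitted as models.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Our aim is a short and self-contained proof of the existence and uniqueness of minimal models for cbba's (commutative bigraded bidifferential algebras). These models do for the bigraded forms on a complex manifold what Sullivan's models \cite{Sul} do for the de Rham algebra. Stelzig \cite{Ste} first constructed them, for Aeppli simply-connected algebras. We prove the theorem in the form given by Hu \cite[\S2.7]{Hu}: the model needs only finitely many Hirsch extensions in each degree, it exists relative to a base, and the isomorphism between two models is unique up to homotopy (Theorems \ref{absolute} and \ref{relative}).

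Stelzig works in a model category, attaches squares to kill Bott-Chern classes, tracks the effect on cohomology, and then has to restore minimality. Hu removes the last step by reading the new generators off a mapping cone, twice in each degree. The proof that this works uses truncation functors, distinguished triangles, long exact sequences and a K\"unneth theorem. Uniqueness is then obtained by matching generators degree by degree, using explicit cylinders and an obstruction theory with twisted coefficients. The more recent work \cite{SG} takes a complementary route, through models of operads and homotopy transfer.

We keep Hu's choice of generators, including the two passes per degree, but use none of these tools, nor the classification of zig-zags. We rely on the fact that sums of squares are injective, and on three observations.
\begin{enumerate}[(i)]
\item A Hirsch extension of $\cE$ amounts to an inclusion of bicomplexes $\cE\subset X$, so lifting problems are linear.
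\item An approximate model of $\cA$ can be kept embedded in $\cA\oplus(\text{squares})$. If, apart from squares, the cokernel starts in degree $a$ and its closed elements start in degree $b$, then one extension improves $(a,b)$ to $(b,a+1)$. This gives existence.
\item A map from a minimal bicomplex to a sum of squares lands in $\im\del+\im\delbar$. With Nakayama's lemma this gives uniqueness.
\end{enumerate}
The linear algebra of \S\ref{prelim} is standard for Frobenius algebras \cite{Hap,KQ,Ste}. Making a map surjective by a contractible factor, and discarding the low degrees of the base, are classical devices for cdga's \cite{FHT}. Proving uniqueness by taking sections twice goes back to G\'omez-Tato and Roig, see \cite{Roi} and \cite[\S5]{CR}. Everything needed for the two theorems is proved in Sections 1 and 2.

Two points in the statements of \cite{Hu} need care, and Section \ref{examples} shows that the literal reading is false in each case. First, models must be allowed to leave the first quadrant. Second, relative uniqueness holds among fibrations built from untwisted Hirsch extensions, which are the ones constructed in \cite{Hu}, but not among all algebraic fibrations with nilpotent fiber. Appendix \ref{appendix} shows that the second distinction disappears when the base is connected and zero in degree one.

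\section{Linear algebra of bicomplexes}

The ground field $\KK$ has characteristic zero. Bicomplexes are graded by $\ZZ^2$, with no boundedness condition. Subspaces and complements are bigraded, and ``degree'' means total degree.

\subsection{Preliminaries}\label{prelim}

For a bicomplex $C$ put
\[
ZC=\ker\del\cap\ker\delbar,\qquad RC=\del C+\delbar C,
\]
and call the elements of $ZC$ \textbf{closed}. A \textbf{quasi-isomorphism} is a map inducing isomorphisms on $H_{BC}=Z/\im\del\delbar$ and on $H_A=\ker\del\delbar/R$. Both functors commute with direct sums and sequential colimits. Since any composite of three differentials vanishes, we have Nakayama's lemma and its dual:
\begin{equation}\label{nakayama}
\text{if $RC=C$ or $ZC=0$, then $C=0$.}
\end{equation}
In particular, a map which is injective on closed elements is injective.

A bicomplex is \textbf{minimal} if $\del\delbar=0$. It is \textbf{free} if it is a sum of squares, that is, of the form
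\[
\square T=T\oplus\del T\oplus\delbar T\oplus\del\delbar T
\]
for a bigraded vector space $T$, each summand being a shifted copy of $T$. In a free bicomplex $Z=\im\del\delbar$ and $\ker\del\delbar=R$, so both cohomologies vanish.

\begin{lemma}[free bicomplexes]\label{free}
\leavevmode
\begin{enumerate}[(i)]
\item Free bicomplexes are projective and injective.
\item Every bicomplex splits as $C=F\oplus N$ with $F$ free and $N$ minimal. Here $N^{<k}=0$ iff $H_A^{<k}C=0$. If $H_AC=0$ or $H_{BC}C=0$, then $C$ is free.
\item Summands and sequential colimits of free bicomplexes are free. If $F$ is free, so is $F\otimes C$ for every $C$.
\item A surjective quasi-isomorphism has free kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Maps out of $\square T$ are linear maps out of $T$, which gives projectivity. For a map $g:C\to\square T$, write its component in $\del\delbar T$ as $\del\delbar h$, with $h:C\to T$ linear of bidegree $(-1,-1)$. If $h=0$, then $\im g$ has no non-zero closed element, so $g=0$. Every $h$ occurs, namely for $g=\del\delbar h-\del h\delbar+\delbar h\del-h\delbar\del$. As $h$ extends along any inclusion, so does $g$.

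(ii) Let $T$ be a complement of $\ker\del\delbar$ in $C$. The map $F=\square T\to C$ is injective on closed elements, hence injective, and it splits by (i). Its image contains $\del\delbar C$, so a complement $N$ is minimal. Now $H_AC=N/RN$ and $H_{BC}C=ZN$, and the claims follow from $RRN=0$ and \eqref{nakayama}.

(iii) The first sentence follows from (ii). For the second, the natural map $\square(T\otimes C)\to\square T\otimes C$ is unitriangular with respect to the four summands.

(iv) Let $p$ be the map and let $x\in\ker p$ be closed. As $H_{BC}(p)$ is injective, $x=\del\delbar y$ for some $y$. As $p$ and $H_A(p)$ are surjective, $py=py'$ for some $y'\in\ker\del\delbar$. Then $x=\del\delbar(y-y')$, so $H_{BC}(\ker p)=0$.
\end{proof}

\subsection{Injective envelope}

\begin{definition}
A bicomplex $N$ is \textbf{$(a,b)$-bounded} if $N^{<a}=0$ and $(ZN)^{<b}=0$. A bicomplex has \textbf{type $(a,b)$} if it is the direct sum of a free one and an $(a,b)$-bounded one.
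\end{definition}

Boundedness passes to sub-bicomplexes, extensions and increasing unions. By Lemma \ref{free}(ii), type $(2,2)$ means $H_A^{\le1}=0$.

\begin{lemma}[degree count]\label{count}
\leavevmode
\begin{enumerate}[(i)]
\item If $U^{<2}=0$ and $V$ is $(a,b)$-bounded with $b\le a+1$, then $U\otimes V$ is $(a+2,b+2)$-bounded.
\item Every bicomplex $D$ embeds in a free bicomplex $I(D)$ with the same closed elements. If $D$ is $(a+2,b+2)$-bounded, then $I(D)/D$ is $(b,a+1)$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The product starts with $U^2\otimes V^a$ in degree $a+2$, which settles the case $b\le a$. Let $b=a+1$, and let $\sum u_i\otimes v_i\in U^2\otimes V^a$ be closed, with the $u_i$ linearly independent. The components of its differentials in $U^2\otimes V^{a+1}$ show that each $v_i$ is closed, hence zero.

(ii) Take $I(D)=\square T$ with $\del\delbar T=ZD$. By injectivity the inclusion $ZD\to I(D)$ extends to $D$, and the extension is injective by \eqref{nakayama}. If $D$ is $(a+2,b+2)$-bounded, then $T$, and so $I(D)$, lies in degrees $\ge b$. An element of $I(D)$ of degree $\le a$ which is closed modulo $D$ is closed, because $D^{\le a+1}=0$. It therefore belongs to $D$.
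\end{proof}

As in \cite{Hu}, the \textbf{cone} of $f:B\to A$ is the cokernel of the embedding $(f,j):B\to A\oplus(\square\otimes B)$. Here $\square$ is a square with top corner in bidegree $(0,0)$, and $j$ is the inclusion at that corner. The map $f$ is \textbf{$2$-connected} if $H_A^{\le1}\cone(f)=0$.

\section{Minimal models of cbba's}

A cbba is a unital graded-commutative algebra in bicomplexes. \textbf{All cbba's and their maps are augmented}, and $\cA^+$ denotes the augmentation ideal. We call $\cA$ \textbf{connected} if $\cA^+$ lies in positive degrees, and \textbf{simply-connected} if $H_A^{\le1}\cA^+=0$. For non-negatively graded $\cA$, the latter says that $H_A^0=\KK$ and $H_A^1=0$. A \textbf{$\cB$-algebra} is a cbba with a map from the cbba $\cB$.

\subsection{Hirsch extension}

Let $\cE$ be a cbba and $\cE\subset X$ an inclusion of bicomplexes. Choose a linear complement $V$, and give it the differentials of $X/\cE$. The differentials of $X$ extend to derivations of
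\[
\cE\langle X\rangle:=\cE\otimes\Sym V,
\]
which square to zero and anticommute because they do so on generators. A multiplicative map of bicomplexes out of $\cE\langle X\rangle$ is the same as a map of bicomplexes out of $X$ which is multiplicative on $\cE$. In particular the choice of $V$ does not matter. In our constructions $\cE\langle X\rangle$ comes with a map to an augmented algebra, and is augmented through it.

The differentials do not raise the word length in $V$. The quotients of the resulting filtration are the tensor products of bicomplexes $\cE\otimes\Sym^rV$.

\begin{definition}
We call $\cE\langle X\rangle$ a \textbf{Hirsch extension} of $\cE$ by $V$. These are exactly the linear Hirsch extensions of \cite{Hu} with zero twisting coefficients. A \textbf{tower} over $\cB$ is the union of a chain of Hirsch extensions $\cB=\cE_0\subset\cE_1\subset\cdots$.
\end{definition}

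\begin{lemma}[lifting]\label{lifting}
Let $\cE$ be a tower over $\cB$ and $p:\cC'\to\cC$ a surjective quasi-isomorphism of $\cB$-algebras. Every $\cB$-algebra map $g:\cE\to\cC$ lifts to a $\cB$-algebra map $\cE\to\cC'$.
\end{lemma}

\begin{proof}
By induction we may assume $\cE=\cB\langle X\rangle$. The bicomplex $K=\ker p$ is injective by Lemma \ref{free}, so $p$ is a projection $\cC\oplus K\to\cC$. Extend the second component of $\cB\to\cC\oplus K$ to $X$, and take $g|_X$ as the first component.
\end{proof}

\begin{lemma}[surjective replacement]\label{replacement}
Let $\varphi:\cE\to\cA$ be a quasi-isomorphism of cbba's and $F\to\cA^+$ a surjection from a free bicomplex. Then the induced map $\widetilde\varphi$ and the map $\pi$ killing $F$,
\[
\cE\xleftarrow{\ \pi\ }\cE\otimes\Sym F\xrightarrow{\ \widetilde\varphi\ }\cA,
\]
are surjective quasi-isomorphisms.
\end{lemma}

\begin{proof}
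Surjectivity is clear. For $r\ge1$ the bicomplex $\cE\otimes\Sym^rF$ is a summand of $\cE\otimes F^{\otimes r}$, hence free. So the inclusion $\iota:\cE\to\cE\otimes\Sym F$ is a quasi-isomorphism, and we have $\pi\iota=\mathrm{id}$ and $\widetilde\varphi\iota=\varphi$.
\end{proof}

\subsection{Minimal algebra}

For a $\cB$-algebra $\cE$, let $Q\cE$ be the quotient of the bicomplex $\cE^+/\cE^+\cdot\cE^+$ by the image of $\cB^+$. It consists of the indecomposables of the \textbf{fiber} $\cE/\cB^+\cE$.

\begin{definition}
A tower $\cE$ over $\cB$ is \textbf{minimal} if its generators have positive degree and $Q\cE$ is minimal. It is \textbf{nilpotent} if each degree receives generators at only finitely many steps.
\end{definition}

Minimal towers over $\KK$ are the generalized nilpotent minimal algebras of \cite{Hu}, and ``nilpotent'' has the same meaning as there. The fiber of a minimal, or nilpotent, tower is such a tower over $\KK$.

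\begin{proposition}[rigidity]\label{rigidity}
Let $\cB$ be connected. A quasi-isomorphism of $\cB$-algebras $\sigma:\cE'\to\cE$ between minimal towers is an isomorphism.
\end{proposition}

\begin{proof}
By Lemmas \ref{lifting} and \ref{replacement}, the map $\widetilde\sigma:\cE'\otimes\Sym F\to\cE$ has a $\cB$-algebra section. Applying $Q$, we factor the identity as
\[
Q\cE\longrightarrow Q\cE'\oplus F\longrightarrow Q\cE.
\]
Since $Q\cE$ is minimal, its image in $F$ lies in $\ker\del\delbar=RF$. Hence $Q\cE=\im Q\sigma+R(Q\cE)$, and $Q\sigma$ is surjective by \eqref{nakayama}. As $\cE$ is connected, induction on degree shows that $\sigma$ is surjective.

Now Lemma \ref{lifting} gives a section $\tau$ of $\sigma$ itself. It is again a quasi-isomorphism of minimal towers, so it too is surjective. Thus $\tau$ is inverse to $\sigma$.
\end{proof}

\subsection{Homotopy}

Let $\cE$ be a tower over $\cB$. Following Quillen \cite{Qui}, a \textbf{cylinder} for $\cE$ is a tower $\cE^\square$ over $\cE\otimes_\cB\cE$ with a quasi-isomorphism $\cE^\square\to\cE$ extending the multiplication. The algebra through which homotopy is defined in \cite[\S2.4]{Hu} is one. Our arguments apply to any cylinder, so we fix one for each tower.

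To see directly that cylinders exist, start from $\cC_0=\cE\otimes_\cB\cE\to\cE$. Given $\cC_n\to\cE$, embed $\cC_n$ diagonally in $X_n=\cE\oplus I(\cC_n)$ and put $\cC_{n+1}=\cC_n\langle X_n\rangle$, mapping to $\cE$ by the projection of $X_n$. Then $\bigcup\cC_n=\bigcup X_n$, and each $X_n\to\cE$ is a quasi-isomorphism.

\begin{definition}
Two $\cB$-algebra maps $g_0,g_1:\cE\to\cC$ are \textbf{homotopic} (rel $\cB$), written $g_0\simeq g_1$, if $(g_0,g_1):\cE\otimes_\cB\cE\to\cC$ extends to $\cE^\square$.
\end{definition}

Homotopy is reflexive and is preserved by post-composition. If $p$ is a surjective quasi-isomorphism, then Lemma \ref{lifting} over the base $\cE\otimes_\cB\cE$ gives
\begin{equation}\label{reflect}
g_0\simeq g_1\iff pg_0\simeq pg_1.
\end{equation}

\begin{remark}
Homotopy is an equivalence relation, although we shall not use this. Let $i_0,i_1:\cE\to\cE^\square$ be the two ends and $K$ the free kernel of $\cE^\square\to\cE$. Lift $i_1$ through the surjective quasi-isomorphism $\cE\otimes\Sym K\to\cE^\square$ given by $i_0$ and the inclusion of $K$. The two resulting maps $\cE\to\cE\otimes\Sym K\otimes\Sym K$ both project to $\mathrm{id}_\cE$, so they are homotopic by \eqref{reflect}. Given homotopies $H_1:g_0\simeq g_1$ and $H_2:g_0\simeq g_2$, composing with $(g_0,H_1|_K,H_2|_K)$ yields $g_1\simeq g_2$.
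\end{remark}

\subsection{Base change}

This subsection is not needed in the absolute case.

\begin{lemma}\label{base}
A simply-connected cbba $\cB$ has a sub-cbba $\cB_\circ$ such that
\begin{enumerate}[(i)]
\item $\cB_\circ^+$ lies in degrees $\ge2$ and $\cB/\cB_\circ$ is free;
\item for every tower $\cE_\circ$ over $\cB_\circ$, the algebra $\cE=\cB\otimes_{\cB_\circ}\cE_\circ$ is a tower over $\cB$ with the same generators and fiber, and $\cE_\circ\to\cE$ is a quasi-isomorphism;
\item every tower over $\cB$ arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{free}(ii) we can write $\cB^+=\square T\oplus C$ with $T$ in degrees $\le1$ and $C$ in degrees $\ge2$. Then $C\cdot C\subset\cB^{\ge4}\subset C$, so $\cB_\circ=\KK\oplus C$ is a sub-cbba satisfying (i).

For the rest we go up the tower. Suppose $\cC_\circ\subset\cC$ is an inclusion of cbba's with free cokernel, so that $\cC=\cC_\circ\oplus F$ with $F$ free. A Hirsch extension $\cC_\circ\otimes\Sym V$ induces a Hirsch extension $\cC\otimes\Sym V$. The new cokernel is filtered by word length with free quotients $F\otimes\Sym^rV$. These are projective, so the cokernel is free. Passing to the union proves (ii).

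Conversely, given $\cC\langle X\rangle$, extend the projection $\cC\to F$ to $X$ and let $X_\circ$ be its kernel. Then $X=X_\circ\oplus F$, so a complement of $\cC_\circ$ in $X_\circ$ is also a complement of $\cC$ in $X$. Hence $\cC\langle X\rangle$ is induced by $\cC_\circ\langle X_\circ\rangle$, which proves (iii).
\end{proof}

\subsection{Minimal model}

Fix a cbba $\cA$. A \textbf{stage of type $(a,b)$} is a cbba $\cE$, with $\cE^+$ in degrees $\ge2$, together with an inclusion of bicomplexes
\[
\cE\subset J=\cA\oplus I,\qquad I\text{ free},
\]
such that the projection $\cE\to\cA$ is a cbba map and $J/\cE$ has type $(a,b)$.

\begin{lemma}[inductive step]\label{step}
Let $2\le a\le b\le a+1$. Every stage $\cE\subset J$ of type $(a,b)$ is contained in a stage $\cE'\subset J'=J\oplus I'$ of type $(b,a+1)$, where $I'$ is free and $\cE'$ is a Hirsch extension of $\cE$ by a minimal bicomplex generated in degree $a$.
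\end{lemma}

\begin{proof}
Write $J/\cE=F\oplus N$ with $F$ free and $N$ minimal and $(a,b)$-bounded. Let $V\subset N$ be the sub-bicomplex generated by $N^a$, and let $X\subset J$ be its preimage. Put
\[
\cE'=\cE\langle X\rangle,\qquad D=\cE'/X,\qquad J'=J\oplus I(D).
\]
Word length filters $D$ with quotients $\cE^+\otimes V$ and $\cE\otimes\Sym^rV$ for $r\ge2$. The latter embeds in $(\cE\otimes V^{\otimes(r-1)})\otimes V$. So $D$ is $(a+2,b+2)$-bounded by Lemma \ref{count}(i).

The projection $X\to\cA$ extends to a cbba map $\cE'\to\cA$, and the projection $X\to I$ extends to a bicomplex map $\cE'\to I$ by injectivity. Together with $\cE'\to D\subset I(D)$, these define a map $\cE'\to J'$. It restricts to the inclusion $X\subset J$ and induces the inclusion $D\subset I(D)$ on quotients. It is therefore injective, and we have an exact sequence
\[
0\to F\oplus N/V\to J'/\cE'\to I(D)/D\to0.
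\]
The injective $F$ splits off. The bicomplex $N/V$ lies in degrees $\ge a+1\ge b$, so it is $(b,a+1)$-bounded, and so is $I(D)/D$ by Lemma \ref{count}(ii). Hence $J'/\cE'$ has type $(b,a+1)$.
\end{proof}

\begin{theorem}[nilpotent model]\label{absolute}
Let $\cA$ be a simply-connected cbba.
\begin{enumerate}[(i)]
\item (Existence) There is a quasi-isomorphism $\varphi:\cM\to\cA$ from a nilpotent minimal tower over $\KK$.
\item (Uniqueness) Given quasi-isomorphisms $\varphi:\cM\to\cA$ and $\varphi':\cM'\to\cA$ from minimal towers over $\KK$, some isomorphism $\sigma:\cM'\to\cM$ satisfies $\varphi\sigma\simeq\varphi'$. Every map $\sigma_1$ with $\varphi\sigma_1\simeq\varphi'$ is homotopic to $\sigma$.
\end{enumerate}
\end{theorem}

The cone of $\KK\to\cA$ is $\cA^+\oplus\square$, so this is the case $\cB=\KK$ of the next theorem.

\begin{theorem}[relative model]\label{relative}
Let $\cB$ be simply-connected and let $f:\cB\to\cA$ be a $2$-connected cbba map.
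\begin{enumerate}[(i)]
\item (Existence) The map $f$ extends to a quasi-isomorphism $\varphi:\cE\to\cA$ from a nilpotent minimal tower over $\cB$ with generators in degrees $\ge2$.
\item (Uniqueness) Given quasi-isomorphisms $\varphi:\cE\to\cA$ and $\varphi':\cE'\to\cA$ extending $f$, from minimal towers over $\cB$, some $\cB$-algebra isomorphism $\sigma:\cE'\to\cE$ satisfies $\varphi\sigma\simeq\varphi'$. Every $\cB$-algebra map $\sigma_1$ with $\varphi\sigma_1\simeq\varphi'$ is homotopic to $\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\cB_\circ\subset\cB$ as in Lemma \ref{base}.

(i) Let $J_0=\cA\oplus(\square\otimes\cB)$. Then $J_0/\cB_\circ\cong\cB/\cB_\circ\oplus\cone(f)$, because $\cB/\cB_\circ$ is injective. So $\cE_0=\cB_\circ\subset J_0$ is a stage of type $(2,2)$. Lemma \ref{step} produces stages $\cE_n\subset J_n$, with $\cE_{n+1}=\cE_n\otimes\Sym V_n$, whose types $(a_n,b_n)$ are
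\[
(2,2),\ (2,3),\ (3,3),\ (3,4),\ (4,4),\ \dots
\]
As $V_n$ lies in degrees $a_n$ and $a_n+1$, the tower $\cE_\circ=\bigcup\cE_n$ is nilpotent. Put $J=\bigcup J_n$. Since $H_A(J_n/\cE_n)$ vanishes below degree $a_n$, we have $H_A(J/\cE_\circ)=0$, so $J/\cE_\circ$ is free. Hence both maps $\cE_\circ\to J\to\cA$ are quasi-isomorphisms.

The bicomplex $Q\cE_\circ$ is generated by the classes of the elements $v\in V_n^{a_n}$, $n\ge0$. Since $V_n$ is minimal, $\del\delbar v$ lies in $\cE_n$. It has degree $a_n+2$, where $Q\cE_n$ vanishes. Thus $\cE_\circ$ is minimal, and $\cE=\cB\otimes_{\cB_\circ}\cE_\circ\to\cA$ is the required model by Lemma \ref{base}(ii).

(ii) By Lemma \ref{base}, the towers $\cE,\cE'$ are induced by minimal towers $\cE_\circ,\cE'_\circ$ over $\cB_\circ$, on which $\varphi,\varphi'$ restrict to quasi-isomorphisms. Using Lemmas \ref{lifting} and \ref{replacement}, lift $\cE'_\circ\to\cA$ to a $\cB_\circ$-algebra map $s_\circ:\cE'_\circ\to\cE_\circ\otimes\Sym F$. Then $\pi s_\circ$ is a quasi-isomorphism, hence an isomorphism by Proposition \ref{rigidity}.

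Extending scalars gives $s:\cE'\to\cE\otimes\Sym F$ such that $\widetilde\varphi s=\varphi'$ and $\sigma:=\pi s$ is an isomorphism. For any $\cB$-algebra map $\sigma_1:\cE'\to\cE$, applying \eqref{reflect} to $\widetilde\varphi$ and to $\pi$ gives
\[
\varphi\sigma_1\simeq\varphi'\iff\iota\sigma_1\simeq s\iff\sigma_1\simeq\sigma.
\]
As $\sigma\simeq\sigma$, both assertions follow.
\end{proof}

\begin{remark}
If $\cB=\KK$ and $H_A\cA$ is finite dimensional in each degree, then so are $N$, $V$, $D$ and $I(D)$ at every step. The model is then finite dimensional in each degree, as in \cite{Ste}.
\end{remark}

\section{Examples}\label{examples}

\subsection{Bidegree}

The first-quadrant convention of \cite[\S2]{Hu} may be imposed on $\cA$ and $\cB$, but not on their models.

\begin{example}
Let $\cA=\KK[x]/(x^2)$ with $x$ in bidegree $(2,0)$ and zero differentials. In a minimal model $\cM$, some closed $m\in\cM^{2,0}$ maps to $x$. It is indecomposable because $\cA^1=0$, so $m^2\ne0$. But $m^2$ is closed and maps to zero, so $m^2\in\del\delbar\cM^{3,-1}$. Hence $\cM^{3,-1}\neq0$.
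\end{example}

\subsection{Twisted fibration}

An \textbf{algebraic fibration} \cite[\S2.6]{Hu} is an inclusion $\cB\subset\cE$ of connected cbba's making $\cE$ a free $\cB$-module. In Theorem \ref{relative}(ii), minimal towers cannot be replaced by algebraic fibrations with nilpotent minimal fiber.

\begin{example}
Let $\cB$ be freely generated by the entries of three generic traceless $2\times2$ matrices $\theta,\bar\theta,\psi$ of bidegrees $(1,0),(0,1),(1,1)$. Let $\cE=\cB[v_1,v_2]$, where $v=(v_1,v_2)^t$ has bidegree $(1,1)$. Set
\begin{align*}
\del\theta&=-\theta^2,&\del\bar\theta&=-\psi-\theta\bar\theta-\bar\theta\theta,&\del\psi&=\psi\theta-\theta\psi,&\del v&=-\theta v,\\
\delbar\theta&=\psi,&\delbar\bar\theta&=-\bar\theta^2,&\delbar\psi&=0,&\delbar v&=-\bar\theta v.
\end{align*}
These equations say that $\theta+\bar\theta$ is a flat connection and $v$ is a flat section. Substitution shows that $\del^2$, $\delbar^2$ and $\del\delbar+\delbar\del$ vanish on the generators. The quadratic parts of $\del\delbar\theta$ and $\del\delbar\bar\theta$ are $[\psi,\theta]$ and $[\psi,\bar\theta]$. As $\mathfrak{sl}_2$ is perfect, $\del\delbar$ is injective on $\cB^1$, and $\cB$ is simply-connected.

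We have $\cE=\bigoplus_n\cB\otimes S^n$, where $S^n$ consists of the homogeneous polynomials of degree $n$ in $v_1,v_2$. As a $\del$-complex,
\[
\cB\otimes S^n=\bigl(\Sym(\theta)\otimes S^n\bigr)\otimes\Sym(\bar\theta,\del\bar\theta).
\]
The first factor is the Chevalley-Eilenberg complex of $\mathfrak{sl}_2$ with coefficients in $S^n$. It is exact for $n\ge1$, because a semisimple Lie algebra has no cohomology with coefficients in a non-trivial finite dimensional simple module \cite[\S7.8]{Wei}. The same holds for $\delbar$, with $\theta$ and $\bar\theta$ exchanged.

For $n\geq 1$ the minimal part $N$ of $\cB\otimes S^n$ thus has exact rows and columns. If $N\ne0$, then $\del$ is injective on its leftmost non-zero column. Since $\del\delbar=0$, this forces $\delbar=0$ on that column, contradicting exactness. So $\cB\otimes S^n$ is free, and the map $\cE\to\cB$ killing $v$ is a quasi-isomorphism.

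The identity of $\cB$ therefore extends to quasi-isomorphisms from two non-isomorphic algebraic fibrations, $\cB$ and $\cE$. Their fibers $\KK$ and $\KK[v_1,v_2]$ have zero differentials, so both are nilpotent and minimal.
\end{example}

\appendix
\section{Algebraic fibration}\label{appendix}

The last example uses elements of degree one in the base. Without them, Theorem \ref{relative}(ii) applies to all the fibrations considered in \cite{Hu}.

\begin{proposition}
Let $f:\cB\to\cA$ be $2$-connected, with $\cB^+$ in degrees $\ge2$. Let $\cE$ be an algebraic fibration over $\cB$ whose fiber $\cM$ is a minimal tower over $\KK$. If $f$ extends to a quasi-isomorphism $\varphi:\cE\to\cA$, then $\cE$ is a minimal tower over $\cB$.
\end{proposition}

\begin{proof}
Lifting the generators of $\cM$ gives $\cE=\cB\otimes\Sym W$ as an algebra. We identify $W$ with the minimal bicomplex $Q\cE$ and write $\del_W,\delbar_W$ for its differentials.

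We first claim that any $u\in\cE^1$ with $\del\delbar u\in\cB$ is zero. Extend the embedding $\cB\subset J=\cA\oplus(\square\otimes\cB)$ to a bicomplex map $\cE\to J$ with first component $\varphi$. Since $H_A^1(J/\cB)=0$ and $\cB^1=0$, the image of $u$ lies in $RJ$. Hence $\del\delbar u=0$ and $\varphi u\in R\cA$. Injectivity of $H_A(\varphi)$ gives $u\in(R\cE)^1=0$, as claimed.

Suppose $W^1\ne0$, and take $u\neq0$ of degree one in the first algebra of the tower $\cM$ containing such an element. In $\cM$ the element $\del\delbar u$ is decomposable, so it lies in the preceding algebra, which has no decomposables of degree three. It is therefore zero in $\cM$. In $\cE$ we can thus write $\del\delbar u=\beta+\sum b_iu_i$, with $\beta\in\cB^3$, $u_i\in W^1$ and linearly independent $b_i\in\cB^2$. As this element is closed, each $u_i$ is closed in $\cM$, that is, $\del u_i,\delbar u_i\in\cB^2$. The claim gives $u_i=0$, and then $u=0$. This contradiction shows $W^1=0$.

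Now filter $W$ by the sub-bicomplexes
\[
U_{2k}=W^{<k}\oplus(ZW)^k,\qquad U_{2k+1}=W^{\le k}\oplus(RW)^{k+1},
\]
and put $\cE_m=\cB\otimes\Sym U_m$, so that $\cE_3=\cB$. It suffices to show that $\del-\del_W$ and $\delbar-\delbar_W$ map $U_m$ into $\cE_{m-1}$. Let $m$ be $2k$ or $2k+1$. Decomposables of degree $\le k+1$ involve only $\cB$ and $W^{<k}$. This settles the generators of degree $\le k$, and shows that $\cE_{2k}$ is a sub-cbba.

A generator in $(RW)^{k+1}$ is congruent modulo $\cE_{2k}$ to an element of $\del W^k+\delbar W^k$. So it remains to show that $z=\del\delbar w$ lies in $\cE_{2k}$ for $w\in W^k$. Let $\{s_i\}$ be a basis of a complement of $(ZW)^k$ in $W^k$. By minimality $z\in\cE_{2k}\otimes\Sym(s_i)$. Let $z_i$ be its left partial derivative with respect to $s_i$. The terms of $\del z=\delbar z=0$ involving $W^{k+1}$ read
\[
\sum(\del_Ws_i)\,z_i=0,\qquad\sum(\delbar_Ws_i)\,z_i=0.
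\]
The pairs $(\del_Ws_i,\delbar_Ws_i)$ are linearly independent, so every $z_i$ vanishes and $z\in\cE_{2k}$.
\end{proof}

\end{document}
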